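\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

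\begin{document}

\title[Approximation of heat equations with L\'evy white noise]{Approximation of the stochastic heat equation with multiplicative L\'evy white noise on the sphere and on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic heat equation with nonlinear multiplicative pure-jump space-time white noise is considered on the sphere and, more generally, on a closed manifold of dimension at least two. Its solution has in general infinite variance, even for bounded jumps. The equation is discretized by a filtered spectral method and a backward or exponential Euler--Maruyama scheme, without any coupling of the two parameters. Strong rates are proven in $L^p(\Omega)$, where $p<2$ is the order of a finite moment of the noise, together with weak rates that are essentially $p$ times as large. For $\alpha$-stable white noise on the sphere, $1<\alpha<2$, the strong and weak rates are arbitrarily close to $(2-\alpha)/\alpha$ and $2-\alpha$ in time and to twice these values in space. Lower bounds show that none of the four exponents can be increased.
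\end{abstract}

\maketitle

\section{Introduction}

A guiding principle in the numerical analysis of parabolic stochastic partial differential equations is that the weak rate of convergence is twice the strong one. For Wiener noise this is known even with nonlinear multiplicative coefficients \cite{BD,CJK}. For additive square-integrable L\'evy noise it was proven for linear and semilinear equations in \cite{KLS,AL19}. Multiplicative jump noise was treated recently by Chen, Hong, Lei, and Wang \cite{CHLW}, who obtain weak order almost one for function-valued jumps with exponential moments. On the sphere, Lang, Papini, and Schwarz \cite{LPS} derive strong and weak rates for the linear equation with additive square-integrable L\'evy noise in $H^\eta(\Sp^2)$, $\eta>-1$, and leave noise without second moments open.

Much less is known once second moments are lost. Andersson and Lindner \cite{AL17} discovered that for linear equations with additive noise of $\alpha$-stable type the weak rate is $\alpha$ times the strong rate. Strong error estimates for space-time L\'evy noise are given in \cite{H08,DHP} and, on an interval and with finite variance, in \cite{CDH}. The truncation of small jumps is analyzed in \cite{CCK}. We are not aware of a weak rate for multiplicative L\'evy white noise, or for multiplicative stable noise in infinite dimensions.

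Here we obtain such rates for the equation
\begin{equation}\label{eq:SHE}
 \partial_tX=\Delta X+f(X)+\sigma(X)\dot L,\qquad X(0)=X^0,
\end{equation}
where $\dot L$ is a pure-jump space-time white noise on a closed manifold of dimension $d\ge2$. The main example is $\Sp^2$, where each jump is a Dirac mass and belongs to $H^\eta(\Sp^2)$ only for $\eta<-1$. Gaussian white noise does not produce a random field in these dimensions, while $\alpha$-stable white noise does so precisely for $\alpha<1+2/d$. Since the heat kernel is not square-integrable in space and time, already the additive equation has infinite variance at every point, for every nontrivial noise.

Our main result is Theorem~\ref{thm:weak}. Suppose that the L\'evy measure integrates $|z|^q$ near zero and $|z|^p$ at infinity, where $1<q<1+2/d$ and $0<p\le q$, and set $\beta=1-d(q-1)/2$. For the time step $h$ and the spectral cutoff $\kappa$, the strong error is of order $(h+\kappa^{-2})^{\beta/q}$, and we prove that the weak error is of order
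\[
 (h+\kappa^{-2})^{p\beta/q-\epsilon}\qquad\text{for every }\epsilon>0.
\]
The loss $\epsilon$ disappears if $p=q$ and either $\sigma$ is bounded or $d\ge3$. The coefficients and the test functions need only one H\"older continuous derivative, and no nondegeneracy is assumed. The Anderson model $\sigma(X)=X$ and functions of point values of the solution are included. For stable noise the strong and weak exponents are optimal in the whole range $1<\alpha<1+2/d$. Thus the rule of \cite{AL17} holds for nonlinear equations with multiplicative white noise.

The proof belongs to the duality approach of \cite{CKL,AKL,AL17,AL19}, and it restores the Markov property by means of forward curves, as in \cite{VZ}. For multiplicative noise, the usual arguments differentiate the solution of the Kolmogorov equation three or more times, which takes moments that do not exist here. We replace this by three steps. First, a self-improving inequality shows that the first derivative is $(q-1)$-H\"older continuous in a weighted $L^q$ norm. Second, the jumps through which the local error propagates are split at a threshold depending on the discretization. Above it we integrate by parts a second time, and below it we use a strong estimate with an exponent larger than $q$. Third, heavy tails are reached from tempered ones by complex interpolation in the L\'evy measure.

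Section~\ref{sec:set} introduces the noise and the solution and contains the regularity result. Section~\ref{sec:space} presents the spectral filter, a lower bound for all spectral approximations, and an example in which the unfiltered truncation loses the optimal rate. In Section~\ref{sec:time} we prove the strong and weak rates of the fully discrete scheme and their optimality.

\section{Setting}\label{sec:set}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary of dimension $d\ge2$, with Laplace--Beltrami operator $\Delta$, and let $T>0$. We write $\|\cdot\|_r$ for the norm of $L^r(M)$, $r'$ for the conjugate exponent, and
\[
 \theta_r=d(r-1)/2,\qquad \beta_r=1-\theta_r .
\]
Positive constants $c$ and $C$ may differ between occurrences and never depend on the discretization.

The heat kernel satisfies $|\partial_t^jG_t(x,y)|\le Ct^{-j-d/2}\exp(-c\operatorname{dist}(x,y)^2/t)$ for $t\le T$ and $j\le2$, see \cite{G95}. Together with $\int_MG_t(x,y)\diff y=1$ and the spectral gap, this gives for $r\in[1,2]$
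\begin{align}
 &G_t(x,y)\le Ct^{-d/2},\qquad ct^{-\theta_r/r}\le\|G_t(x,\cdot)\|_r\le Ct^{-\theta_r/r}, &&0<t\le T,\label{eq:heat}\\
 &\|\partial_t^jG_t(x,\cdot)\|_r\le Ct^{-j-\theta_r/r}, &&t>0,\ j=1,2.\label{eq:heatder}
\end{align}
Points of $M_T=[0,T]\times M$ are denoted by $a=(t_a,x)$ and $b=(t_b,y)$, the product measure by $\diff b$, and \emph{the time lag $t_a-t_b$ is always denoted by $\tau$}. We set $G(a,b)=G_\tau(x,y)$ for $\tau>0$. All kernels on $M_T\times M_T$ vanish for $\tau\le0$.

\subsection{The driving L\'evy white noise}

Let $N$ be a Poisson random measure on $M_T\times(\R\setminus\{0\})$ with intensity $\diff b\,\nu(\diff z)$, let $\widetilde N$ be its compensated version, and set
\[
 L(\diff b)=\int_{|z|\le1}z\,\widetilde N(\diff b,\diff z)+\int_{|z|>1}z\,N(\diff b,\diff z).
\]

\begin{assumption}\label{ass:noise}
For some $q\in(1,1+2/d)$ and $p\in(0,q]$,
\[
 \int_{|z|\le1}|z|^q\,\nu(\diff z)+\int_{|z|>1}|z|^p\,\nu(\diff z)<\infty .
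\]
\end{assumption}

This assumption is in force throughout. Note that $q<2$. We abbreviate $\theta=\theta_q$ and $\beta=\beta_q$, both in $(0,1)$, and $|\nu|^{(r)}=\int|z|^r\nu(\diff z)$. For a kernel $K$ and a predictable field $H$, let
\[
 J_KH(a)=\int K(a,b)H(b)\diff b,\qquad I_KH(a)=\int K(a,b)H(b)\,L(\diff b),
\]
and $J=J_G$, $I=I_G$. The Burkholder--Davis--Gundy inequality and the subadditivity of $x\mapsto x^{r/2}$ yield for predictable integrands
\begin{equation}\label{eq:BDG}
 \E\Big|\iint H(b,z)\,\widetilde N(\diff b,\diff z)\Big|^r\le C\iint\E|H(b,z)|^r\,\nu(\diff z)\diff b,\qquad r\in[1,2].
\end{equation}
If $|\nu|^{(q)}<\infty$, it follows with H\"older's inequality that
\begin{equation}\label{eq:basic}
 \E|J_KA(a)+I_KB(a)|^q\le C\int|K(a,b)|^q\,\E\big[|A(b)|^q+|B(b)|^q\big]\diff b .
\end{equation}

Almost surely there are finitely many jumps $z_i$ with $|z_i|>1$. Their law can be tempered by the following standard change of measure. We set $\Xi=\prod_i|z_i|$.

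\begin{lemma}\label{lem:temper}
Let $\psi\ge0$ be $\nu$-integrable on $\{|z|>1\}$. Then
\[
 c_\psi=\E\prod_i\psi(z_i)=\exp\Big(|M_T|\int_{|z|>1}(\psi-1)\diff\nu\Big).
\]
Under $\diff\P_\psi=c_\psi^{-1}\prod_i\psi(z_i)\diff\P$, the measure $N$ is Poisson with $\nu$ replaced by $\nu_\psi=(\one_{|z|\le1}+\psi\one_{|z|>1})\nu$. For $r\ge p$ and $\psi(z)=|z|^{p-r}$, every random variable $F$ satisfies
\begin{equation}\label{eq:temper}
 \|F\|_{L^p(\P)}\le C\|F\|_{L^r(\P_\psi)},
\end{equation}
where $C$ depends on $\nu$ only through a bound for $\int_{|z|>1}|z|^p\nu(\diff z)$.
\end{lemma}

\begin{proof}
The first two claims are read off from the Laplace functional of $N$. H\"older's inequality gives $\E|F|^p\le\E[|F|^r\Xi^{p-r}]^{p/r}\,\E[\Xi^p]^{1-p/r}$, and the first claim applied to $|z|^p$ bounds $\E[\Xi^p]$.
\end{proof}

\subsection{Solution of the stochastic heat equation}

Let $f,\sigma\colon\R\to\R$ be Lipschitz continuous, let $X^0$ be a bounded Borel function, and set $g^0(t,x)=e^{t\Delta}X^0(x)$. Let $T_n$ be the first time at which the sum of the $|z_i|$ that have occurred exceeds $n$. A solution to \eqref{eq:SHE} is a predictable field $X$ such that $\sup_a\E[|X(a)|^q\one_{t_a\le T_n}]<\infty$ for all $n$ and, almost surely at every fixed point,
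\begin{equation}\label{eq:mild}
 X=g^0+Jf(X)+I\sigma(X).
\end{equation}
Well-posedness goes back to \cite{SLB}, see also \cite{C17}. We recall the argument in order to record the effect of a change of measure. By Gronwall's lemma we mean the singular version \cite[Lemma~7.1.1]{He}: for bounded $\phi,\phi_0\ge0$, the inequality $\phi(t)\le\phi_0(t)+C\int_0^t(t-s)^{-\theta}\phi(s)\diff s$ on $[0,T]$ implies $\phi(t)\le\phi_0(t)+C'\int_0^t(t-s)^{-\theta}\phi_0(s)\diff s$.

\begin{proposition}\label{prop:exist}
Equation \eqref{eq:mild} has a unique solution up to modification. If $|\nu|^{(q)}<\infty$, then $\sup_a\E|X(a)|^q\le C$. If $\psi\ge0$ is bounded, then $X$ is also the solution under $\P_\psi$.
\end{proposition}

\begin{proof}
If $|\nu|^{(q)}<\infty$, Picard iteration with \eqref{eq:heat} and \eqref{eq:basic} gives a solution with bounded $q$-th moments. In general, no jump larger than $n$ occurs before $T_n$, so on $\{t_a\le T_n\}$ these jumps can be deleted from \eqref{eq:mild}. Then \eqref{eq:basic} and Gronwall's lemma give uniqueness up to $T_n$, and the solutions for the truncated noises are consistent. They define $X$ because $T_n>T$ for large $n$.

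On $\{t_a\le T_n\}$ at most $n$ large jumps precede $t_a$, so the density of $\P_\psi$ on the past of $t_a$ is bounded there. Hence the moment condition persists under $\P_\psi$. Stochastic integrals are limits in probability and remain the same.
\end{proof}

\subsection{Regularity of expectation functionals}\label{sec:reg}

For the weak error we need a little more smoothness.

\begin{assumption}\label{ass:coef}
The functions $f$ and $\sigma$ have bounded derivatives, and for all $\xi,\zeta\in\R$
\[
 |f'(\xi)-f'(\zeta)|+\big(1+|\sigma(\xi)|^{q-1}\big)|\sigma'(\xi)-\sigma'(\zeta)|\le C|\xi-\zeta|^{q-1}.
\]
\end{assumption}

This holds for every $q$ if $f'$, $f''$, $\sigma'$, and $(1+|\sigma|)\sigma''$ are bounded, since in that case $|\sigma'(\xi)-\sigma'(\zeta)|\le C\min\{1,|\xi-\zeta|/(1+|\sigma(\xi)|)\}$. In particular, $\sigma$ may be affine or in $C_b^2(\R)$.

Let $\mu$ be any Borel probability measure on $M$. We denote by $\mathcal C^q(\mu)$ the space of Fr\'echet differentiable $\varphi\colon L^q(\mu)\to\R$ with
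\[
 |\varphi|_q=\sup_u|\varphi(u)|+\sup_u\|\varphi'(u)\|_{L^{q'}(\mu)}+\sup_{u\ne v}\frac{\|\varphi'(u)-\varphi'(v)\|_{L^{q'}(\mu)}}{\|u-v\|_{L^q(\mu)}^{q-1}}<\infty .
\]
For $\phi,\phi_1\in C_b^2$ and bounded $v$, examples for every $q$ are $\phi(\int uv\diff\mu)$ and $\phi(\int\phi_1(u)\diff\mu)$, as well as $\phi(u(x_1),\dots,u(x_n))$ if $\mu$ charges the points $x_i$. For functions on $M_T$, the expressions $\varphi(u)$ and $\langle\varphi'(u),v\rangle$ refer to the restrictions to time $T$.

In the rest of this subsection, Assumption~\ref{ass:coef} holds, $|\varphi|_q\le1$, and \emph{$\nu$ is a finite measure with $|\nu|^{(q)}<\infty$}. Constants depend on $\nu$ only through a bound for $|\nu|^{(q)}$ and do not depend on $\mu$ or $\varphi$. Adding $\sigma\int_{|z|>1}z\,\nu(\diff z)$ to $f$, we rewrite the equation so that $I_K$ is the integral with respect to $z\widetilde N$. We take $\Omega$ to be the set of finite configurations $\omega$, on which all integrals are defined pathwise. Mecke's formula \cite[Theorem~4.1]{LP} states that
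\begin{equation}\label{eq:mecke}
 \E\sum_{(b,z)\in\omega}F(\omega,b,z)=\E\iint F(\omega+\delta_{(b,z)},b,z)\,\nu(\diff z)\diff b
\end{equation}
if $F\ge0$ or if one side converges absolutely. We write $D_{b,z}F(\omega)=F(\omega+\delta_{(b,z)})-F(\omega)$.

Let $\cD$ be the space of Borel functions $g$ on $M_T$ such that $|g|\le C(1+\sum_{i=1}^nG(\cdot,b_i))$ for some $C$ and some points $b_1,\dots,b_n$. For $s\in[0,T]$ and $g,v\in\cD$, consider the equation started at time $s$ and its linearization,
\begin{align}
 u&=g+J(\one_{(s,T]}f(u))+I(\one_{(s,T]}\sigma(u)),\label{eq:u}\\
 \cR v&=v+J(\one_{(s,T]}f'(u)\cR v)+I(\one_{(s,T]}\sigma'(u)\cR v),\label{eq:R}
\end{align}
where the indicators refer to time. For every $\omega$ they have unique solutions $u=u^{s,g}$ and $\cR v=\cR^{s,g}v$ in $\cD$. Indeed, $J^n1\le T^n/n!$ and $J^nG(\cdot,b)\le G(\cdot,b)T^n/n!$, and a point of $\omega$ occurs at most once in each iterated integral. Hence the Picard series converge absolutely, with a majorant in $\cD$. In particular, $\cR$ is a linear operator for fixed $\omega$, and it commutes with integrals over a parameter whose absolute version lies in $\cD$.

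For $t>s$, the forward curve
\[
 g_t=g+J(\one_{(s,t)}f(u))+I(\one_{(s,t)}\sigma(u))\in\cD
\]
depends only on the points of $\omega$ before $t$, whereas $u^{t,\cdot}$ and $\cR^{t,\cdot}$ depend only on those after $t$. If $\omega$ has no point at time $t=t_b$, uniqueness gives the flow property
\begin{equation}\label{eq:flow}
 u^{s,g}(\omega)=u^{t,g_t}(\omega),\qquad u^{s,g}(\omega+\delta_{(b,z)})=u^{t,\,g_t+z\sigma(u(b))G(\cdot,b)}(\omega).
\end{equation}
The same identities hold for $\cR v$ if $v$ vanishes up to time $t$.

Next we choose a norm in which \eqref{eq:u} and \eqref{eq:R} are contractions. Let $\Lambda\ge1$ and let $*$ denote the composition of kernels. From $G^q\le C\tau^{-\theta}G$ and the semigroup property we get $(G^q)^{*n}\le C^n\tau^{n\beta-1}G/\Gamma(n\beta)$, and therefore
\begin{equation}\label{eq:resolvent}
 \cK=\sum_{n\ge1}\Lambda^{n-1}(G^q)^{*n}\le C\tau^{-\theta}G\le C\tau^{-dq/2}.
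\end{equation}
With $m_0=\delta_T\otimes\mu+\diff b$, define
\[
 \gamma(b)=\int\cK(a,b)\,m_0(\diff a),\quad m=m_0+\Lambda\gamma\diff b,\quad \|g\|=\|g\|_{L^q(m)},\quad \tn{H}=\E[\|H\|^q]^{1/q}.
\]
The identity $\cK=G^q+\Lambda\cK*G^q$ and \eqref{eq:resolvent} imply
\begin{equation}\label{eq:gamma}
 \|G(\cdot,b)\|^q=\gamma(b)<\infty,\qquad \int_M\gamma(s,y)\diff y\le C(T-s)^{-\theta}.
\end{equation}
Thus $m(M_T)\le C$, and every element of $\cD$ has finite norm. We write $C_0$ for constants that do not depend on $\Lambda$.

\begin{lemma}\label{lem:lip}
Let $\Lambda$ be sufficiently large. For $g,\tilde g\in\cD$ and predictable $H$ with paths in $\cD$,
\begin{equation}\label{eq:lip}
 \tn{u^{s,\tilde g}-u^{s,g}}\le2\|\tilde g-g\|,\qquad \tn{\cR^{s,g}H}\le2\tn{H}.
\end{equation}
Moreover, $X=u^{0,g^0}$ and its forward curve satisfy, for $t,t_a>t_b$,
\begin{equation}\label{eq:D}
 \tn{D_{b,z}X}+\tn{D_{b,z}g_t}\le C|z|\gamma(b)^{1/q},\qquad \|D_{b,z}X(a)\|_{L^q(\P)}\le C|z|\tau^{-d/2}.
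\end{equation}
\end{lemma}

\begin{proof}
We integrate \eqref{eq:basic} with respect to $m$ and use \eqref{eq:gamma} and $\gamma\diff b\le\Lambda^{-1}\diff m$ to find
\begin{equation}\label{eq:contr}
 \tn{JA+IB}\le C_0\Lambda^{-1/q}(\tn{A}+\tn{B}).
\end{equation}
For large $\Lambda$ the Picard maps are therefore contractions with constant $1/2$, which proves \eqref{eq:lip}.

Condition on the points before $t_b$. Then \eqref{eq:flow}, \eqref{eq:lip}, and $\E|\sigma(X(b))|^q\le C$ give the bound for $\tn{D_{b,z}X}$. The bound for $g_t$ follows from \eqref{eq:contr} and
\[
 D_{b,z}g_t=z\sigma(X(b))G(\cdot,b)+J(\one_{(t_b,t)}D_{b,z}f(X))+I(\one_{(t_b,t)}D_{b,z}\sigma(X)).
\]
The same argument applies with $m_0=\delta_a$, for which $\gamma=\cK(a,\cdot)$. It yields $\E|D_{b,z}X(a)|^q\le C|z|^q\cK(a,b)$, and \eqref{eq:resolvent} completes the proof.
\end{proof}

The role of the derivative of $g\mapsto\E\varphi(u^{s,g})$ is played by
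\[
 V_s(g)[v]=\E\langle\varphi'(u^{s,g}),\cR^{s,g}v\rangle,\qquad\text{which satisfies}\quad |V_s(g)[v]|\le2\|v\|.
\]
For a Borel set $\cS\subset(0,T]\times\R$ of lags and jump sizes, we set
\begin{gather*}
 G^\cS_{b,z}(a)=zG(a,b)\one_\cS(\tau,z),\qquad I^\cS H(a)=\iint G^\cS_{b,z}(a)H(b)\,\widetilde N(\diff b,\diff z),\\
 \cZ^\cS(b,g,\xi)=\int\big(V_{t_b}(g+z\xi G(\cdot,b))-V_{t_b}(g)\big)[G^\cS_{b,z}]\,\nu(\diff z),
\end{gather*}
and omit $\cS$ if it is the whole space.

\begin{lemma}\label{lem:dual}
Fix $s$ and $g$, and let $\ell(S)=\E\langle\varphi'(u),\cR S\rangle$. Let $H$ be predictable with paths in $\cD$, vanishing up to time $s$, and $\tn{H}<\infty$. Then
\[
 \ell(JH)=\E\int Y(b)H(b)\diff b,\qquad \ell(I^\cS H)=\E\int Z^\cS(b)H(b)\diff b,
\]
where $Y(b)=V_{t_b}(g_{t_b})[G(\cdot,b)]$ and $Z^\cS(b)=\cZ^\cS(b,g_{t_b},\sigma(u(b)))$.
\end{lemma}

\begin{proof}
Set $F_{b,z}=\langle\varphi'(u),\cR G^\cS_{b,z}\rangle$. Since $\cR$ is linear for fixed $\omega$,
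\[
 \langle\varphi'(u),\cR I^\cS H\rangle=\sum_{(b,z)\in\omega}H(b)F_{b,z}-\iint H(b)F_{b,z}\,\nu(\diff z)\diff b .
\]
Adding the point $(b,z)$ does not change $H(b)$. By \eqref{eq:mecke}, the expectation of the right-hand side is thus $\iint\E[H(b)D_{b,z}F_{b,z}]\,\nu(\diff z)\diff b$. Conditioning on the points before $t_b$ and using \eqref{eq:flow} gives the second identity. The same conditioning and \eqref{eq:lip} bound the absolute versions of all integrals by $2|\nu|^{(1)}\E\int\gamma^{1/q}|H|\diff b<\infty$. The first identity follows by this conditioning from $\cR JH=\int H(b)\cR G(\cdot,b)\diff b$.
\end{proof}

The following estimate is the only regularity of $V$ that we will use.

\begin{proposition}\label{prop:holder}
For sufficiently large $\Lambda$, all $s\in[0,T]$, and all $g,\tilde g,v\in\cD$,
\[
 |V_s(\tilde g)[v]-V_s(g)[v]|\le C\|\tilde g-g\|^{q-1}\|v\|.
\]
\end{proposition}

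\begin{proof}
For $\eta>0$, let $\Upsilon_\eta\le4/\eta$ be the smallest constant such that
\[
 |V_s(\tilde g)[v]-V_s(g)[v]|\le\Upsilon_\eta(\eta+\|\tilde g-g\|^{q-1})\|v\|\qquad\text{for all }s,g,\tilde g,v.
\]
Fix $s,g,\tilde g,v$, and write $\tilde u=u^{s,\tilde g}$ and $\tilde v=\cR^{s,\tilde g}v$. By \eqref{eq:R} we have $\tilde v-\cR v=\cR(JA+IB)$ with
\[
 A=\one_{(s,T]}(f'(\tilde u)-f'(u))\tilde v,\qquad B=\one_{(s,T]}(\sigma'(\tilde u)-\sigma'(u))\tilde v .
\]
Hence Lemma~\ref{lem:dual} yields
\begin{equation}\label{eq:Vdiff}
 V_s(\tilde g)[v]-V_s(g)[v]=\E\langle\varphi'(\tilde u)-\varphi'(u),\tilde v\rangle+\E\int(YA+ZB)\diff b .
\end{equation}
By \eqref{eq:gamma}, the definition of $\Upsilon_\eta$, and Assumption~\ref{ass:coef},
\begin{gather*}
 |Y|\le2\gamma^{1/q},\qquad |Z|\le\Upsilon_\eta\big(\eta|\nu|^{(1)}\gamma^{1/q}+|\nu|^{(q)}|\sigma(u)|^{q-1}\gamma\big),\\
 |A|+(1+|\sigma(u)|^{q-1})|B|\le C_0|\tilde u-u|^{q-1}|\tilde v|.
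\end{gather*}
We have $\gamma^{1/q}\diff b\le\diff m$ and $\gamma\diff b\le\Lambda^{-1}\diff m$. By H\"older's inequality, the modulus of \eqref{eq:Vdiff} is therefore at most
\[
 C_0\big(1+(\eta|\nu|^{(1)}+\Lambda^{-1})\Upsilon_\eta\big)\tn{\tilde u-u}^{q-1}\tn{\tilde v}.
\]
With \eqref{eq:lip} we arrive at $\Upsilon_\eta\le C_0+C_0(\eta|\nu|^{(1)}+\Lambda^{-1})\Upsilon_\eta$. If $\Lambda\ge4C_0$, then $\Upsilon_\eta\le2C_0$ for all small $\eta$, and we let $\eta\to0$.
\end{proof}

From now on $\Lambda$ is fixed. Proposition~\ref{prop:holder} and \eqref{eq:gamma} imply
\begin{equation}\label{eq:Z}
\begin{aligned}
 |\cZ^\cS(b,g,\xi)-\cZ^\cS(b,g,\zeta)|&\le C\gamma(b)|\xi-\zeta|^{q-1},\qquad \cZ^\cS(b,g,0)=0,\\
 |\cZ^\cS(b,\tilde g,\xi)-\cZ^\cS(b,g,\xi)|&\le C\|\tilde g-g\|^{q-1}\int\|G^\cS_{b,z}\|\,\nu(\diff z).
\end{aligned}
\end{equation}

\section{Spectral approximation in space}\label{sec:space}

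For $\kappa\ge1$, let $\mathcal H_\kappa$ be the span of the eigenfunctions of $-\Delta$ with eigenvalues at most $\kappa^2$. Fix $\chi\in C^\infty(\R)$ with support in $[-1,1]$ and $\chi=1$ on $[-1/4,1/4]$, and define the filter
\[
 \Pi_\kappa=\chi(-\Delta/\kappa^2).
\]
It maps into $\mathcal H_\kappa$, and $\Pi_{2\kappa}$ is the identity on $\mathcal H_\kappa$. On $\Sp^2$ it multiplies the spherical harmonics of degree $\ell$ by $\chi(\ell(\ell+1)/\kappa^2)$. By \cite[Corollary~2.2]{BGT}, every $\phi\in C_c^\infty(\R)$ satisfies
\begin{equation}\label{eq:mult}
 \|\phi(-\Delta/\kappa^2)u\|_{r_2}\le C\kappa^{d(1/r_1-1/r_2)}\|u\|_{r_1},\qquad 1\le r_1\le r_2\le\infty .
\end{equation}
Applying this with $\phi(x)=(\chi(x/4)-\chi(x))/x$ to the terms of $\sum_{j\ge0}(\Pi_{2^{j+1}\kappa}-\Pi_{2^j\kappa})u$, we get for smooth $u$
\begin{equation}\label{eq:jackson}
 \|u-\Pi_\kappa u\|_r\le C\kappa^{-2}\|\Delta u\|_r .
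\end{equation}

To see what can be achieved in $\mathcal H_\kappa$, we use the following additive equation. It includes symmetric stable noise and its truncated and tempered versions.

\begin{assumption}\label{ass:add}
Let $f=0$, $\sigma=1$, $X^0=0$, and let $\mu$ be the normalized volume. Moreover, let $\nu(\diff z)=\phi(z)|z|^{-1-\alpha}\diff z$, where $1<\alpha<1+2/d$, $\phi$ is even, and $\one_{[-1,1]}\le\phi\le1$.
\end{assumption}

In this case the L\'evy--Khintchine formula gives for deterministic $k\in L^\alpha(M_T)$
\begin{equation}\label{eq:LK}
 \E\cos\Big(\int k\diff L\Big)=\exp\Big(-\int\Psi(k(b))\diff b\Big),\qquad \max\{0,c|\xi|^\alpha-C\}\le\Psi(\xi)\le C|\xi|^\alpha,
\end{equation}
where $\Psi(\xi)=\int(1-\cos(\xi z))\nu(\diff z)$. Let $U$ be either $e^{s\Delta}$, or $\Pi_{2\kappa}$ with $s=\kappa^{-2}$, and set
\[
 \varphi_{U,\lambda}(u)=\int_M\cos\big(\lambda(u-Uu)\big)\diff\mu,\qquad\lambda\ge1.
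\]
These operators are uniformly bounded on every $L^r(M)$. Hence $|\varphi_{U,1}|_q\le C$, and $\varphi_{U,\lambda}$ has Lipschitz constant at most $C\lambda$ on $L^1(M)$.

\begin{proposition}\label{prop:lowspace}
Under Assumption~\ref{ass:add} there is $c_0>0$ such that for small $s$ and all $\lambda\ge1$
\begin{equation}\label{eq:lowX}
 \E\varphi_{U,\lambda}(X(T))\le\exp(-c_0\lambda^\alpha s^{\beta_\alpha}).
\end{equation}
For large $\kappa$, every $\mathcal H_\kappa$-valued random variable $\widehat X$ satisfies
\[
 \E\|X(T)-\widehat X\|_1\ge c\kappa^{-2\beta_\alpha/\alpha},\qquad \sup_{|\varphi|_q\le1}|\E[\varphi(X(T))-\varphi(\widehat X)]|\ge c\kappa^{-2\beta_\alpha}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:heat} or \eqref{eq:mult}, $\|UG_t(x,\cdot)\|_\alpha\le Cs^{-\theta_\alpha/\alpha}$. The lower bound in \eqref{eq:heat} then gives $\|(\Id-U)G_t(x,\cdot)\|_\alpha^\alpha\ge ct^{-\theta_\alpha}$ for $t\le cs$. Keeping only these lags in \eqref{eq:LK}, we bound the left-hand side of \eqref{eq:lowX} by $\exp(-c\lambda^\alpha s^{\beta_\alpha}+Cs)$. This proves \eqref{eq:lowX}, as $\beta_\alpha<1$.

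For $U=\Pi_{2\kappa}$ we have $\varphi_{U,\lambda}(\widehat X)=1$. The choice $\lambda=1$ gives the weak bound, and $\lambda=s^{-\beta_\alpha/\alpha}$ together with the Lipschitz property gives the strong one.
\end{proof}

We will see that the filter attains both exponents. The plain truncation, which is used for square-integrable noise in \cite{LPS}, does not always do so.

\begin{example}
In Assumption~\ref{ass:add}, let $M=\Sp^2$ and $\phi=1$. Let $P_\kappa$ be the orthogonal projection onto the spherical harmonics of degree at most $\kappa$. The kernel of $P_\kappa-P_{\kappa-1}$ is $(2\kappa+1)/(4\pi)$ times the Legendre polynomial of degree $\kappa$ in $\langle x,y\rangle$. By Laplace's asymptotic formula \cite[Theorem~8.21.2]{Sz}, its $L^\alpha$ norm in $y$ is at least $c\kappa^{1/2}$. The first absolute moment of a symmetric stable variable is proportional to its scale, so
\[
 \E\|(P_\kappa-P_{\kappa-1})X(T)\|_1\ge c\kappa^{1/2}\Big(\int_0^Te^{-\alpha\kappa(\kappa+1)t}\diff t\Big)^{1/\alpha}\ge c\kappa^{1/2-2/\alpha}.
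\]
By the triangle inequality, the strong rate of $P_\kappa X(T)$ is at most $2/\alpha-1/2$. For $\alpha<4/3$ this is smaller than $2\beta_\alpha/\alpha=4/\alpha-2$. The threshold $4/3$ is the one known from the mean convergence of Legendre series \cite{Po}.
\end{example}

\section{Euler--Maruyama approximation in time}\label{sec:time}

Let $T/h$ be an integer, $t_k=kh$, and let $\underline t$ be the largest grid point not exceeding $t$. Set $R=(\Id-h\Delta)^{-1}$ for the backward and $R=e^{h\Delta}$ for the exponential scheme. The fully discrete approximation $\bar X=X^{(\kappa,h)}$ is defined by $\bar X(0)=\Pi_\kappa X^0$ and
\[
 \bar X(t_{k+1})=R\Big(\bar X(t_k)+h\Pi_\kappa f(\bar X(t_k))+\int_{[t_k,t_{k+1})\times M}\Pi_\kappa(\cdot,y)\sigma(\bar X(t_k,y))\,L(\diff s,\diff y)\Big),
\]
where operators are identified with their kernels. As is usual for Galerkin methods, the integrals are taken to be exact, so errors from quadrature and from sampling the noise are not included. With $\bar X(t)=\bar X(\underline t)$, the recursion becomes
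\begin{equation}\label{eq:scheme}
 \bar X=\bar g+J_{\bar G}f(\bar X)+I_{\bar G}\sigma(\bar X),
\end{equation}
where $\bar g(t)=R^{\underline t/h}\Pi_\kappa X^0$ and
\[
 \bar G((t,x),(s,y))=\one_{s<\underline t}\,\big(\Pi_\kappa R^{(\underline t-\underline s)/h}\big)(x,y).
\]
The kernel $\bar G$ is bounded for fixed $\kappa$ and symmetric in $x$ and $y$. From now on,
\[
 K=\bar G-G,\qquad \rho=h+\kappa^{-2},\qquad \varpi(t)=\min\{1,\rho/t\}.
\]
Distinguishing $|t-s|\ge s$ from $|t-s|<s$, we see that for $t\in[0,T]$
\begin{equation}\label{eq:int}
 \int_0^T|t-s|^{-\theta}\varpi(s)\diff s\le3\int_0^\infty s^{-\theta}\varpi(s)\diff s=C\rho^\beta .
\end{equation}

\begin{proposition}\label{prop:kernel}
For $r\in[1,1+2/d)$ and $\tau=t-s>0$,
\begin{equation}\label{eq:kernel}
 \|K((t,x),(s,\cdot))\|_r\le C\tau^{-\theta_r/r}\varpi(\tau),\qquad |\bar g(t,x)-g^0(t,x)|\le C\varpi(t).
\end{equation}
\end{proposition}

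\begin{proof}
Let $\vartheta=\theta_r/r<1$. We have $R^n=\E e^{nh\xi_n\Delta}$, where $\xi_n=1$ for the exponential scheme and $\xi_n$ is the mean of $n$ independent standard exponential variables for the backward scheme. In both cases
\begin{equation}\label{eq:xi}
 \E\xi_n=1,\qquad \E|\xi_n-1|^k\le C_kn^{-k/2}\quad(k\ge2),\qquad \E\xi_n^{-\varsigma}\le\Gamma(1-\varsigma)\quad(0\le\varsigma<1),
\end{equation}
the last bound by Jensen's inequality. If $s<\underline t$, then $nh=\underline t-\underline s$ satisfies $|nh-\tau|<h$ and $nh\ge\tau/2$. By \eqref{eq:heat}, \eqref{eq:mult}, and \eqref{eq:xi}, both $G$ and $\bar G$ have $L^r$ norm at most $C\tau^{-\vartheta}$. This settles the case $\tau\le2\rho$.

Let $\tau>2\rho$, so that $s<\underline t$, and fix $\varsigma\in(\vartheta,1)$. Suppressing $x$, Taylor's formula and \eqref{eq:heatder} give for $t',\xi>0$
\[
 \|G_{t'\xi}-G_{t'}-t'(\xi-1)\partial_tG_{t'}\|_r\le C(t')^{-\vartheta}\Big|\int_1^\xi(\xi-\zeta)\zeta^{-2-\vartheta}\diff\zeta\Big|\le C(t')^{-\vartheta}(\xi-1)^2(1+\xi^{-\varsigma}).
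\]
With H\"older's inequality and \eqref{eq:xi}, this yields $\|\E G_{nh\xi_n}-G_{nh}\|_r\le Ch\tau^{-1-\vartheta}$. Now
\[
 K=\Pi_\kappa(\E G_{nh\xi_n}-G_{nh})+\Pi_\kappa(G_{nh}-G_\tau)+(\Pi_\kappa-\Id)G_\tau,
\]
and by \eqref{eq:heatder}, \eqref{eq:mult}, and \eqref{eq:jackson} each term has norm at most $C\rho\tau^{-1-\vartheta}$.

Finally, $\bar g(a)-g^0(a)=\int_MK(a,(0,y))X^0(y)\diff y$ for $t_a\ge h$, and for $t_a<h$ both terms are bounded.
\end{proof}

\subsection{Strong convergence}

For $p=q$ the next estimate follows by the usual Gronwall argument. Tempering extends it to heavy tails without any loss.

\begin{theorem}\label{thm:strong}
Under Assumption~\ref{ass:noise}, for Lipschitz continuous $f$ and $\sigma$ and all $(t,x)\in M_T$,
\[
 \|X(t,x)-X^{(\kappa,h)}(t,x)\|_{L^p(\P)}\le C\big(\rho^{\beta/q}+\min\{1,\rho/t\}\big).
\]
\end{theorem}

\begin{proof}
Applying \eqref{eq:basic} with exponent $r$, \eqref{eq:kernel}, and Gronwall's lemma to \eqref{eq:scheme}, we find
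\begin{equation}\label{eq:mom}
 \sup_a\E|\bar X(a)|^r\le C\qquad\text{if }1<r<1+2/d\text{ and }|\nu|^{(r)}\le C.
\end{equation}
Let first $p=q$. The error $\cE=\bar X-X$ solves
\begin{equation}\label{eq:err}
 \cE=w+J(f(\bar X)-f(X))+I(\sigma(\bar X)-\sigma(X)),\quad w=\bar g-g^0+J_Kf(\bar X)+I_K\sigma(\bar X).
\end{equation}
By \eqref{eq:basic}, \eqref{eq:int}, \eqref{eq:kernel}, and \eqref{eq:mom}, $\E|w(t,x)|^q\le C(\varpi(t)^q+\rho^\beta)$. Gronwall's lemma and \eqref{eq:int} give the same bound for $\cE$. If $p<q$, we apply this under $\P_\psi$ with $\psi(z)=|z|^{p-q}$, which is allowed by Proposition~\ref{prop:exist}, and use \eqref{eq:temper}.
\end{proof}

\subsection{Weak convergence}

We can now prove the main result.

\begin{theorem}\label{thm:weak}
Let Assumptions~\ref{ass:noise} and~\ref{ass:coef} hold. For every $\epsilon>0$ there is a constant $C$ such that for all $\kappa$ and $h$, all probability measures $\mu$ on $M$, and all $\varphi\in\mathcal C^q(\mu)$,
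\[
 \big|\E\big[\varphi(X(T))-\varphi(X^{(\kappa,h)}(T))\big]\big|\le C|\varphi|_q\,(h+\kappa^{-2})^{p\beta/q-\epsilon}.
\]
If $p=q$, then $C$ depends on $\nu$ only through a bound for $|\nu|^{(q)}$. If in addition $\sigma$ is bounded or $d\ge3$, the estimate holds with $\epsilon=0$.
\end{theorem}

\begin{proof}
We may assume that $|\varphi|_q\le1$ and, since $\varphi$ is bounded, that $\rho$ is small. In Steps~1--4 let $p=q$. By \eqref{eq:BDG}, \eqref{eq:basic}, and Gronwall's lemma, deleting the compensated jumps of size at most $1/n$ changes $X(a)$ and $\bar X(a)$ in $L^q(\P)$ by at most $C(\int_{|z|\le1/n}|z|^q\nu(\diff z))^{1/q}$, uniformly in $a$. As $\varphi$ is Lipschitz continuous, it suffices to treat finite $\nu$. We use the conventions of Section~\ref{sec:reg} with $s=0$, $g=g^0$, and $u=X$. The paths of $\bar X$ are bounded and $|K|\le G+\sup|\bar G|$, so all fields to which we apply Lemma~\ref{lem:dual} have paths in $\cD$.

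\emph{Step 1: Linearization.}
By \eqref{eq:gamma} and \eqref{eq:int}, $\int\varpi(t_a)\,m(\diff a)\le C\rho^\beta$. Hence Theorem~\ref{thm:strong} gives $\tn{\cE}^q\le C\rho^\beta$, and
\[
 \big|\E[\varphi(\bar X)-\varphi(X)-\langle\varphi'(X),\cE\rangle]\big|\le\tn{\cE}^q\le C\rho^\beta .
\]
Let $Q_f=f(\bar X)-f(X)-f'(X)\cE$ and define $Q_\sigma$ likewise. From \eqref{eq:err} we get
\[
 \cE=w+\cR\big[J(f'(X)w+Q_f)+I(\sigma'(X)w+Q_\sigma)\big].
\]
With $F=Yf'(X)+Z\sigma'(X)$, Lemma~\ref{lem:dual} therefore yields
\[
 \E\langle\varphi'(X),\cE\rangle=\E\langle\varphi'(X),w\rangle+\E\int Fw\diff a+\E\int(YQ_f+ZQ_\sigma)\diff a .
\]
We have $|Y|\le2(1+\gamma)$ and, by \eqref{eq:Z}, $|Z|\le C\gamma|\sigma(X)|^{q-1}$. Assumption~\ref{ass:coef} gives $|Q_f|+|\sigma(X)|^{q-1}|Q_\sigma|\le C|\cE|^q$, so the last term is bounded by $C\tn{\cE}^q$.

Write $w=w_0+W$ with $W=I_KB$ and $B=\sigma(\bar X)$. Minkowski's inequality, \eqref{eq:kernel} with $r=1$, and \eqref{eq:mom} show that $\|w_0(a)\|_{L^q(\P)}\le C(\varpi(t_a)+\rho^\beta)$. Since $\|F(a)\|_{L^{q'}(\P)}\le C(1+\gamma(a))$, the contribution of $w_0$ is at most $C\rho^\beta$. It remains to bound $\E\langle\varphi'(X),W\rangle$ and $\E\int FW\diff a$.

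For this we record that \eqref{eq:D}, \eqref{eq:mom}, and H\"older's inequality imply
\begin{equation}\label{eq:BD}
\begin{aligned}
 \E\big[|B(b)|\big(\|D_{b,z}X\|^{q-1}+\|D_{b,z}g_t\|^{q-1}\big)\big]&\le C|z|^{q-1}\gamma(b)^{1/q'},\\
 \E\big[|B(b)|\,|D_{b,z}X(a)|^{q-1}\big]&\le C|z|^{q-1}\tau^{-\theta}.
\end{aligned}
\end{equation}

\emph{Step 2: The term at time $T$.}
By Mecke's formula,
\[
 \E\langle\varphi'(X),W\rangle=\iint z\,\E\big[B(b)\langle D_{b,z}\varphi'(X),K(\cdot,b)\rangle\big]\,\nu(\diff z)\diff b .
\]
We use \eqref{eq:BD}, and then H\"older's inequality on $M$ with \eqref{eq:gamma} and \eqref{eq:kernel}. This bounds the modulus by
\[
 C\int\gamma(b)^{1/q'}\|K((T,\cdot),b)\|_{L^q(\mu)}\diff b\le C\int_0^T\tau^{-\theta/q'}\tau^{-\theta/q}\varpi(\tau)\diff\tau\le C\rho^\beta .
\]

\emph{Step 3: Jumps above the threshold.}
Let $K_0=K\one_{\tau\le\rho}$, and let $K_j=K\one_{2^{j-1}\rho<\tau\le2^j\rho}$ for those $j\ge1$ with $2^{j-1}\rho<T$. Then $W=\sum_jW_j$ with $W_j=I_{K_j}B$. Set
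\[
 \rho_j=2^{-j\theta}\rho^\beta,\qquad \delta_j=2^{j\theta/2}\rho^{d/2},\qquad \cS_j=\{(\tau,z):|z|\le\delta_j\tau^{\beta/2}\}.
\]
Since $\delta_j\le C\rho^{(d-\theta)/2}$ and $\rho$ is small, we have $\delta_j\le1$, and $|z|\le1$ on $\cS_j$. By \eqref{eq:kernel} and the symmetry of $K$ in space,
\begin{equation}\label{eq:Kj}
 \int|K_j(a,b)|\diff b+\int|K_j(a,b)|\diff a\le C\rho,\qquad \int\big(|K_j(a,b)|^q+|K_j(a,b)|\tau^{-\theta}\big)\diff b\le C\rho_j .
\end{equation}
In the term containing $W_j$ we split
\[
 F=F_j+Z^{\cS_j}\sigma'(X),\qquad F_j=Yf'(X)+Z^{\cS_j^c}\sigma'(X).
\]
For fixed $a$, the variable $F_j(a)$ is a deterministic function of $X(a)$ and $g_{t_a}$, bounded by $C(1+|\nu|^{(1)})\gamma(a)^{1/q}$. Proposition~\ref{prop:holder}, \eqref{eq:Z}, and Assumption~\ref{ass:coef} give
\[
 |D_{b,z}F_j(a)|\le C(1+\gamma(a))|D_{b,z}X(a)|^{q-1}+C\Theta_j(a)\|D_{b,z}g_{t_a}\|^{q-1},
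\]
where $\Theta_j(b)=\gamma(b)^{1/q}+\int\|G^{\cS_j^c}_{b,z}\|\,\nu(\diff z)$. By the definition of $\cS_j$,
\[
 |G^{\cS_j^c}_{b,z}(a)|\le\delta_j^{1-q}|z|^q\tau^{-\beta(q-1)/2}G(a,b).
\]
Since $q(q-1)<2$, it follows that
\[
 \int\Theta_j(b)^q\diff b\le C+C\delta_j^{q(1-q)}m(M_T)\int_0^T\tau^{-\beta q(q-1)/2-\theta}\diff\tau\le C\delta_j^{q(1-q)}.
\]
We apply Mecke's formula a second time, followed by \eqref{eq:BD}, H\"older's inequality for the measure $|K_j(a,b)|\diff b\diff a$, and \eqref{eq:Kj}. This yields
\begin{align*}
 \Big|\E\int F_jW_j\diff a\Big|&=\Big|\iiint K_j(a,b)\,z\,\E[B(b)D_{b,z}F_j(a)]\,\nu(\diff z)\diff b\diff a\Big|\\
 &\le C\iint|K_j(a,b)|\big((1+\gamma(a))\tau^{-\theta}+\Theta_j(a)\gamma(b)^{1/q'}\big)\diff b\diff a\\
 &\le C(\rho_j+\rho\,\delta_j^{1-q})\le C2^{-j\theta(q-1)/2}\rho^\beta .
\end{align*}
The sum over $j$ is at most $C\rho^\beta$.

\emph{Step 4: Jumps below the threshold.}
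Split the compensated integral $W_j(a)$ as $W_j'(a)+W_j''(a)$, where $W_j'(a)$ is taken over the pairs $(b,z)$ with $|z|\le1$ and $|zK_j(a,b)|\le1$. For the remaining pairs,
\[
 |zK_j|\le|z|^q(|K_j|^q+|K_j|).
\]
We bound $|W_j''|$ by the integrals of the absolute integrand with respect to $N$ and to its intensity. We apply \eqref{eq:mecke} to the first of these, noting that adding $(b,z)$ increases $|\sigma(X(a))|^{q-1}$ by at most $C|D_{b,z}X(a)|^{q-1}$. With \eqref{eq:BD} and \eqref{eq:Kj} we obtain
\[
 \E\big[|\sigma(X(a))|^{q-1}|W_j''(a)|\big]\le C\int\big(|K_j(a,b)|^q+|K_j(a,b)|\tau^{-\theta}\big)\diff b\le C\rho_j .
\]
Since $|Z^{\cS_j}|\le C\gamma|\sigma(X)|^{q-1}$, this gives $|\E\int Z^{\cS_j}\sigma'(X)W_j''\diff a|\le C\rho_j$, which sums to $C\rho^\beta$.

For $W_j'$, choose $r\in(q,1+2/d)$, or $r=1+2/d$ if $\sigma$ is bounded, and let $\psi(z)=|z|^{q-r}$. Then $|\nu_\psi|^{(r)}\le|\nu|^{(q)}$. Hence $\sup_b\E_\psi|B(b)|^r\le C$, by \eqref{eq:mom} in the first case and trivially in the second. Both $W_j'$ and $I^{\cS_j}$ integrate only over $|z|\le1$, where $\nu_\psi=\nu$, so \eqref{eq:BDG} applies to them under $\P_\psi$. First, as $|zK_j|^r\le|zK_j|^q$ on the domain of integration, $\E_\psi|W_j'(a)|^r\le C\rho_j$. Second, with $H_j=\sigma'(X)W_j'$,
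\begin{align*}
 \E_\psi|I^{\cS_j}H_j(a)|^r&\le C\rho_j\iint G(a,b)^r|z|^r\one_{\cS_j}(\tau,z)\,\nu(\diff z)\diff b\\
 &\le C\rho_j\delta_j^{r-q}\int_0^T\tau^{\beta(r-q)/2-\theta_r}\diff\tau\le C\rho_j\delta_j^{r-q},
\end{align*}
because $\theta_r\le1$. Now we read Lemma~\ref{lem:dual} from right to left and use \eqref{eq:lip} and \eqref{eq:temper}. Since $d(r-q)/2=\beta-\beta_r$, we find
\[
 \Big|\E\int Z^{\cS_j}H_j\diff a\Big|\le2\tn{I^{\cS_j}H_j}\le C(\rho_j\delta_j^{r-q})^{1/r}\le C2^{-j\theta/4}\rho^{(2\beta-\beta_r)/r}.
\]
This is summable in $j$. At $r=1+2/d$ the exponent of $\rho$ equals $2d\beta/(d+2)$, which is $\beta$ for $d=2$ and larger for $d\ge3$. So we can make it at least $\beta$ if $\sigma$ is bounded or $d\ge3$, and at least $\beta-\epsilon$ otherwise. This proves the theorem for $p=q$.

\emph{Step 5: Heavy tails.}
Let $p<q$. Proposition~\ref{prop:exist}, applied under the equivalent measure $\P_\psi$ with $\psi(z)=|z|^{p-q}$, shows that $X(T)\in L^q(\mu)$ almost surely. Set $A=\varphi(X(T))-\varphi(\bar X(T))$, so that $|A|\le2$, and
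\[
 \Phi(\zeta)=\E[A\,\Xi^\zeta].
\]
Since $\Xi\ge1$ and $\E[\Xi^p]<\infty$, this function is holomorphic for $\operatorname{Re}\zeta<p$, and continuous and bounded by $C$ for $\operatorname{Re}\zeta\le p$. We claim that for every $\epsilon>0$
\begin{equation}\label{eq:line}
 \sup_{y\in\R}|\Phi(p-q+iy)|\le C\rho^{\beta-\epsilon}.
\end{equation}
To see this, fix $y$ and define for $\xi\in\mathbb C$
\[
 \psi_\xi(z)=|z|^{p-q}\big(\cos(y\log|z|)+\xi\sin(y\log|z|)+2(1+\xi^2)\big),\qquad \Phi_y(\xi)=\E\Big[A\prod_k\psi_\xi(z_k)\Big],
\]
where the product runs over the large jumps. By Lemma~\ref{lem:temper}, $\Phi_y$ is entire and bounded on each disc, uniformly in $y$, $\kappa$, and $h$. Moreover, $\Phi_y(i)=\Phi(p-q+iy)$.

For $\xi\in[-1,1]$ we have $0\le\psi_\xi(z)\le6|z|^{p-q}$. Thus $c_{\psi_\xi}$ and $|\nu_{\psi_\xi}|^{(q)}$ are uniformly bounded, and the case $p=q$, applied under $\P_{\psi_\xi}$, gives $|\Phi_y(\xi)|\le C\rho^{\beta-\epsilon/2}$. The map $\zeta\mapsto(\zeta+\zeta^{-1})/2$ sends the unit circle onto $[-1,1]$ and $i(1+\sqrt2)$ to $i$. Hadamard's three circles theorem on $1\le|\zeta|\le n$ therefore yields
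\[
 |\Phi_y(i)|\le C_n\,\rho^{(\beta-\epsilon/2)(1-\log(1+\sqrt2)/\log n)},
\]
and \eqref{eq:line} follows for large $n$.

Finally, the three lines theorem on the strip $p-q\le\operatorname{Re}\zeta\le p$ gives $|\Phi(0)|\le C\rho^{(\beta-\epsilon)p/q}$. Since $\Phi(0)$ is the weak error, the proof is complete.
\end{proof}

\subsection{Stable noise and optimality}

An $\alpha$-stable noise has the L\'evy measure $\nu(\diff z)=(c_+\one_{z>0}+c_-\one_{z<0})|z|^{-1-\alpha}\diff z$ with $c_\pm\ge0$. Letting $p\uparrow\alpha$ and $q\downarrow\alpha$ in Theorems~\ref{thm:strong} and~\ref{thm:weak} gives the following.

\begin{corollary}\label{cor:stable}
Let $L$ be $\alpha$-stable with $1<\alpha<1+2/d$, and let $f'$, $f''$, $\sigma'$, and $(1+|\sigma|)\sigma''$ be bounded. For every $\epsilon>0$, every $p<\alpha$, and every $q>\alpha$ sufficiently close to $\alpha$,
\begin{align*}
 \sup_{x\in M}\|X(T,x)-X^{(\kappa,h)}(T,x)\|_{L^p(\P)}&\le C\rho^{\beta_\alpha/\alpha-\epsilon},\\
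 \sup_{|\varphi|_q\le1}\big|\E\big[\varphi(X(T))-\varphi(X^{(\kappa,h)}(T))\big]\big|&\le C\rho^{\beta_\alpha-\epsilon}.
\end{align*}
\end{corollary}

These exponents are optimal for every relation between $h$ and $\kappa$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass:add}, for all sufficiently small $\rho$,
\[
 \E\|X(T)-X^{(\kappa,h)}(T)\|_1\ge c\rho^{\beta_\alpha/\alpha},\qquad \sup_{|\varphi|_q\le1}\big|\E\big[\varphi(X(T))-\varphi(X^{(\kappa,h)}(T))\big]\big|\ge c\rho^{\beta_\alpha}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lowspace}, it suffices to prove the bounds with $h$ in place of $\rho$. Let $U=e^{s\Delta}$ with $s=\eta h$ and $\eta\in(0,1)$. As $\beta_\alpha+\theta_\alpha=1<\alpha$, we can choose $\varsigma$ with $\beta_\alpha/\alpha<\varsigma<1-\theta_\alpha/\alpha$. Integrating \eqref{eq:heatder} over $[t,t+s]$ gives
\[
 \|(\Id-U)G_t(x,\cdot)\|_\alpha\le Ct^{-\theta_\alpha/\alpha}\min\{1,s/t\}\le Cs^\varsigma t^{-\varsigma-\theta_\alpha/\alpha},\qquad t>0.
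\]
By \eqref{eq:mult}, \eqref{eq:xi}, and $\alpha\varsigma+\theta_\alpha>1$,
\[
 h\sum_{n\ge1}\|((\Id-U)\Pi_\kappa R^n)(x,\cdot)\|_\alpha^\alpha\le Chs^{\alpha\varsigma}\sum_{n\ge1}(nh)^{-\alpha\varsigma-\theta_\alpha}\le C\eta^{\alpha\varsigma-\beta_\alpha}s^{\beta_\alpha}.
\]
For a sufficiently small fixed $\eta$, it follows from \eqref{eq:LK} that
\[
 \E\varphi_{U,\lambda}(\bar X(T))\ge\exp(-c_0\lambda^\alpha s^{\beta_\alpha}/2).
\]
Comparison with \eqref{eq:lowX} gives the weak bound for $\lambda=1$ and the strong bound for $\lambda=s^{-\beta_\alpha/\alpha}$.
\end{proof}

The test function in this proof depends on the discretization. By the uniform boundedness principle, for each exponent larger than $\beta_\alpha$ there is also a fixed $\varphi\in\mathcal C^q(\mu)$ for which that rate fails. Taking $\phi=\one_{[-1,1]}$ in Assumption~\ref{ass:add} and $\alpha\uparrow q$ shows moreover that the exponents $\beta/q$ and $\beta$ in the case $p=q$ of Theorems~\ref{thm:strong} and~\ref{thm:weak} cannot be increased. We do not claim optimality for every pair $p<q$, and we do not determine the exact correction hidden in $\epsilon$.

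To summarize the results on $\Sp^2$, where $\beta_\alpha=2-\alpha$, consider multiplicative $\alpha$-stable white noise with $1<\alpha<2$. Up to an arbitrarily small loss in the exponents, the optimal strong and weak error bounds for the schemes are
\[
 h^{(2-\alpha)/\alpha}+\kappa^{-2(2-\alpha)/\alpha}\qquad\text{and}\qquad h^{2-\alpha}+\kappa^{-2(2-\alpha)},
\]
respectively. Both rates tend to zero as the noise approaches the Gaussian case $\alpha=2$, in which a random field solution no longer exists.

\end{document}
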